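# MEAN-FIELD EQUATIONS FOR WEAKLY NONLINEAR TWO-SCALE PERTURBATIONS OF FORCED HYDROMAGNETIC CONVECTION WITH A SIGNIFICANT α-EFFECT

Claude

*Autonomous unpublished manuscript*

We study perturbations of amplitude $\varepsilon$ and horizontal length $1/\varepsilon$ of forced convective hydromagnetic (CHM) regimes in a rotating layer. The known mean-field equations for times of order $\varepsilon^{-2}$ require the α-effect to be insignificant. We remove this requirement for linearly stable regimes that are periodic in space and time. The α-effect then produces fast waves, and we prove that their amplitudes obey resonance-averaged mean-field equations. If the two wave speeds differ in every direction, these equations are linear for localised perturbations. For periodic perturbations in almost every box they split into independent Burgers equations. In both cases, perturbations of any size in the weakly nonlinear scaling exist for all times, decay, and are approximated uniformly in time. For smooth periodic data the relative error is $O(\varepsilon)$. Such regimes fill a non-empty open set for all values of the physical parameters. Hence, in a layer, the α-effect does not generically cause instability.

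## 1. Introduction

Convection in the liquid core of a planet creates structures much smaller than the core. Their action on large-scale flows and magnetic fields is described by three kinds of terms in equations for the mean fields: the α-effect, eddy diffusivity and eddy advection. These terms can be found by expansion in the scale ratio $\varepsilon$ (Frisch *et al.*, 1987; Dubrulle and Frisch, 1991; Gama *et al.*, 1994). The α-effect acts on times of order $\varepsilon^{-1}$. For perturbations of amplitude $\varepsilon$, the other two act on times of order $\varepsilon^{-2}$.

Zheligovsky (2008), hereafter Z08, formally derived nonlinear mean-field equations for forced CHM regimes in a rotating layer. He assumed that the α-effect is insignificant. For a periodic regime this means twelve scalar identities, usually enforced by a symmetry. The remaining case was set aside because the first-order equations were expected to have growing solutions generically. Z08 also noted that the nonlinear equations have no energy balance and might collapse in finite time.

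The formalism was extended to free convection, again without a significant α-effect in the nonlinear theory (Zheligovsky, 2009, 2011). Chertovskih and Zheligovsky (2015) observed blow-up numerically in amplitude equations of this kind. For the linear kinematic dynamo, Andrievsky *et al.* (2019) showed that an α-effect with imaginary eigenvalues causes oscillations and lets eddy diffusivity act on the slower time scale. Among rigorous results, Feola *et al.* (2026) analysed the linear long-wave stability of planar shear flows in a uniform magnetic field. Melinand and Rodrigues (2024) and Rodrigues and Wheeler (2025) proved nonlinear stability of two-dimensional periodic waves of parabolic systems for small perturbations.

We obtain three results.

- For a linearly stable periodic regime, with no assumption on its α-effect, we derive mean-field equations on the time scale $\varepsilon^{-2}$. We prove that they are valid for as long as their solution exists (Theorem 1, sections 4–6).
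- When the α-effect is strictly hyperbolic and there are no exceptional resonances, we solve these equations explicitly. No collapse occurs, and the approximation holds for all $t\ge0$ and for data of arbitrary size (Theorem 2, section 7).
- We construct an open set of regimes satisfying these hypotheses (Theorem 3, section 8). This disproves the expectation of generic instability.

The filtering of fast waves follows Schochet (1994); see also Jiang and Levermore (2011). The use of non-resonant boxes comes from the theory of rotating and weakly compressible fluids (Babin *et al.*, 1997; Masmoudi, 2001; Danchin, 2002). In the compressible case, acoustic resonances are known to lead to Burgers equations. Our norms are of the type used by Giga *et al.* (2008) and Lei and Lin (2011). In those singular limits the fast operator is skew-symmetric and is present in the equations from the start. Here it arises from homogenisation and has no such structure.

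## 2. The governing equations and the operator of linearisation

The fluid fills the layer $0<x_3<L$, whose boundaries are stress-free, perfectly conducting and isothermal. A CHM regime $W=(V,H,\Theta)$ consists of the flow, the magnetic field and the deviation of temperature from the linear profile. It solves the Boussinesq equations with given sources of momentum, magnetic field and heat. The sources cancel in the equation for a perturbation $w=(v,h,\theta)$:

$$\partial_tw=\mathcal Cw+2\mathcal N(W,w)+\mathcal N(w,w),\tag{1}$$

$$\mathcal Cw=\big(\nu\nabla^2v+\mathcal P(\tau v\times e_3+\beta\theta e_3),\ \eta\nabla^2h,\ \kappa\nabla^2\theta+\delta v_3\big),$$

$$\mathcal N(w,w)=\big(-\mathcal P\nabla\cdot(v\otimes v-h\otimes h),\ \nabla\times(v\times h),\ -\nabla\cdot(\theta v)\big).$$

Here $\mathcal N$ is symmetric and bilinear, $\mathcal P$ is the solenoidal projection, and $\nu,\eta,\kappa>0$ are the molecular diffusivities. The constants $\tau,\beta,\delta$ measure rotation, buoyancy and the imposed temperature gradient. Perturbations have no mean flow or mean magnetic field over the entire layer, and we put $\mathcal P=0$ on constants.

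We impose the boundary conditions by reflection: $v_1,v_2,h_1,h_2$ are even, and $v_3,h_3,\theta$ are odd, $2L$-periodic functions of $x_3$. Solutions of (1) are understood in the Duhamel sense, among fields whose Fourier transform is a finite measure. They are unique in this class by Gronwall's inequality.

Let $\Gamma_h$ be the lattice of horizontal wave vectors of the regime, and $\Gamma=\Gamma_h\times(\pi/L)\mathbb Z$. For $f=\sum_{n\in\Gamma}f_ne^{in\cdot x}$ and a horizontal vector $q$, put

$$\|f\|=\sum|f_n|,\qquad \|f\|_-=\sum\frac{|f_n|}{1+|n|},\qquad \|f\|_{(q)}=\sum_{n+q\ne0}\frac{|f_n|}{|n+q|}.$$

Let $\mathcal X$ be the space of fields with the above parity and $\|f\|<\infty$. It contains all periodic $H^2$ fields that satisfy the boundary conditions. By a *regime* we mean a real, solenoidal, continuous, $t_0$-periodic function $W(t)\in\mathcal X$. Steady states are included, and any such function is a solution for suitable sources. Regimes are given the norm $\max_t\|W(t)\|$.

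A subscript $q$ on an operator means that $\nabla$ is replaced by $\nabla+iq$. Put $\rho(q)={\rm dist}(q,\Gamma_h)$. Let $\mathcal X_q\subset\mathcal X$ consist of those $f$ for which $e^{iq\cdot x}f$ has solenoidal $v$ and $h$ and no constant harmonic. The field $\mathcal N_q(f,g)$ satisfies these constraints for any $f,g\in\mathcal X$, and

$$\|\mathcal N_q(f,g)\|_{(q)}\le C\|f\|\,\|g\|.\tag{2}$$

Let $U_q(t,s)$ be the evolution operator on $\mathcal X$ of the linearisation $\mathcal L_q=\mathcal C_q+2\mathcal N_q(W,\cdot)$. The subspace $\mathcal X_q$ is invariant, and the gradient parts of $v$ and $h$ solve heat equations. Since $|n+q|e^{-c|n+q|^2t}\le Ct^{-1/2}$, Duhamel's formula and (2) give, for $0<t-s\le2t_0$,

$$\|U_q(t,s)f\|\le C\|f\|,\qquad \|U_q(t,s)f\|\le C(t-s)^{-1/2}\|f\|_{(q)}.\tag{3}$$

The second bound requires $f_{-q}=0$ if $q\in\Gamma_h$. For bounded $q$ it also holds, for all $f$, with $\|f\|_-$ on the right. Throughout, $C$ and $c$ are positive constants independent of $\varepsilon$ and of the wave vectors.

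We call $W$ *short-scale stable* if $\|U_0(t,s)f\|\le Ce^{-c(t-s)}\|f\|$ on $\mathcal X_0$. We call it *stable* if, in addition,

$$\|U_q(t,s)f\|\le Ce^{-c\rho(q)^2(t-s)}\|f\|\qquad\text{for all }q,\ f\in\mathcal X_q,\ t\ge s.\tag{4}$$

This is the usual condition of diffusive linear stability. Lemma 2 expresses it in spectral terms.

## 3. Auxiliary problems and the α-effect matrix

Let $d$ be a horizontal unit vector and $d^\perp=e_3\times d$. Let $\mathcal X^d$ consist of the fields in $\mathcal X$ whose mean is $(a_1d^\perp,a_2d^\perp,0)$, and write $m(f)=(a_1,a_2)$. Then $\mathcal X^d=\mathbb C^2\oplus\mathcal Z$, where $\mathcal Z$ is the space of zero-mean fields.

For $q=rd$ with small real $r$, the space $\mathcal X^d$ is invariant. The Coriolis force acting on the mean flow is parallel to $d$ and is removed by $\mathcal P$. Therefore

$$m(\mathcal C_{rd}f)=-r^2\,{\rm diag}(\nu,\eta)\,m(f),\qquad m(\mathcal N_{rd}(f,g))=ir\,\Phi_d(f,g).\tag{5}$$

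Here $\Phi_d$ is the symmetric bilinear form with

$$\Phi_d(w,w)=-\Big(\big\langle(d\cdot v)(d^\perp\!\cdot v)-(d\cdot h)(d^\perp\!\cdot h)\big\rangle,\ \big\langle(d\cdot v)(d^\perp\!\cdot h)-(d\cdot h)(d^\perp\!\cdot v)\big\rangle\Big).$$

Angle brackets denote the mean over a cell, and an overbar will denote the mean over a time period. On $\mathcal X^d$ we expand $\mathcal L_{rd}=\mathcal L_0+ir\mathcal L^{(1)}+O(r^2)$.

Assume that $W$ is short-scale stable. Then $U_0$ decays exponentially on $\mathcal Z$, because gradient parts do. So each of the following problems has a unique $t_0$-periodic solution.

*Type I.* Find $S_d(t):\mathbb C^2\to\mathcal X^d$ with $\partial_tS_d=\mathcal L_0S_d$ and $mS_d=I$. These neutral modes define the *α-effect matrix*

$$\alpha_d=2\,\overline{\Phi_d(W,S_d)}.$$

*Type II.* Find $G_d(t):\mathbb C^2\to\mathcal X^d$ with

$$\partial_tG_d=\mathcal L_0G_d+\mathcal L^{(1)}S_d-S_d\alpha_d,\qquad\overline{mG_d}=0.$$

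By (5), the term $-S_d\alpha_d$ makes this problem solvable when $\alpha_d\ne0$. The *eddy diffusivity* is

$$D_d={\rm diag}(\nu,\eta)+2\,\overline{\Phi_d(W,G_d)}.$$

*Type III.* For $a',a''\in\mathbb C^2$, find $Q(t)\in\mathcal Z$ with $\partial_tQ=\mathcal L_0Q+\mathcal N_0(S_{d'}a',S_{d''}a'')$. The sum of the ordinary and *eddy advection* is

$$A_{d,d',d''}(a',a'')=\overline{\Phi_d(S_{d'}a',S_{d''}a'')+2\Phi_d(W,Q)}.$$

All these coefficients are real. The entries of $\alpha_d$ are cubic forms in $d$, so $\alpha_{-d}=-\alpha_d$. The α-effect is insignificant in the sense of Z08 when $\alpha_d\equiv0$. We call it *strictly hyperbolic* if $\alpha_d$ has two distinct real eigenvalues for every $d$.

## 4. Mean-field equations in the presence of the α-effect

Let the set $\mathcal K$ of slow wave vectors be one of the following:

- $\mathbb R^2$ with Lebesgue measure, for localised perturbations;
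- a countable subgroup of $\mathbb R^2$ with counting measure, for periodic and quasi-periodic perturbations.

We do not require $\varepsilon\mathcal K$ to be commensurate with $\Gamma_h$. On each line through the origin fix a unit vector $d$, and write $K=kd$ and $\alpha(K)=k\alpha_d$. We take real initial data

$$w(x,0)=\varepsilon\int_{\mathcal K}e^{i\varepsilon K\cdot x}f^\varepsilon_K(x)\,dK,\qquad f_K^\varepsilon\in\mathcal X_{\varepsilon K},\quad f^\varepsilon_{-K}=(f^\varepsilon_K)^*,\tag{6}$$

$$m(f_K^\varepsilon)=u^0(K),\qquad \|f_K^\varepsilon\|+\varepsilon\|f_K^\varepsilon\|_{(\varepsilon K)}\le\phi(K).$$

The star here is complex conjugation. The functions $u^0$ and $\phi\in L^1(\mathcal K)$ do not depend on $\varepsilon$, and $u^0(0)=0$. For a purely large-scale perturbation one can take $\phi=(1+|K|^{-1})|u^0|$. No smallness of $\phi$ is assumed.

For a stable regime, $\alpha_d$ is diagonalisable over the reals (Lemma 3). Let $\lambda_j(d)$ be its distinct eigenvalues and $\pi_j(d)$ its spectral projections. Put

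$$\omega_j(K)=k\lambda_j(d),\qquad \widehat D_d=\sum_j\pi_jD_d\pi_j,\qquad \Omega=\omega_{j'}(K')+\omega_{j''}(K'')-\omega_j(K),$$

where always $K=K'+K''$. The *mean-field equations* for $u(K,T)\in\mathbb C^2$, with $T=\varepsilon^2t$, are

$$\partial_Tu(K)=-k^2\widehat D_du(K)+ik\sum_{j,j',j''}\int_{\{\Omega=0\}}\pi_j(d)\,A_{d,d',d''}\big(\pi_{j'}(d')u(K'),\pi_{j''}(d'')u(K'')\big)\,dK'.\tag{7}$$

They are supplemented by $u|_{T=0}=u^0$ and $u(0,T)=0$. If $\alpha_d\equiv0$, every triad is resonant and (7) has the form of the equations in section 9 of Z08. Our concern is the opposite case.

For a function $f(K,T)$ on $0\le T<T_*\le\infty$, with values in $\mathbb C^2$ or $\mathcal X$, let $|f(K)|_p$ be its $L^p$ norm in $T$. Put

$$|f(K)|_\circ=|f(K)|_2+|f(K)|_\infty,\qquad [f]_p=\int_{\mathcal K}|f(K)|_p\,dK,\qquad[f]=[f]_2+[f]_\infty.$$

A *solution* of (7) on $[0,T_*)$ is a solution of its Duhamel form with $[u]<\infty$.

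**Theorem 1.** *Let $W$ be stable. Then (7) has a unique solution for small $T_*$. Suppose that it has a solution $u$ on $[0,T_*)$, where $T_*\le\infty$. Then, for all sufficiently small $\varepsilon$, the solution of (1), (6) exists for $0\le t<T_*/\varepsilon^2$, and*

$$\sup_x\Big|w(x,t)-\varepsilon\int_{\mathcal K}e^{i\varepsilon K\cdot x}S_d(x,t)\,e^{i\varepsilon t\alpha(K)}u(K,\varepsilon^2t)\,dK\Big|\le\varepsilon\big(o(1)+Ce^{-ct}\big).\tag{8}$$

*Here $o(1)\to0$ as $\varepsilon\to0$, uniformly in $t$. If $T_*=\infty$, then $\sup_x|w|\to0$ as $t\to\infty$.*

The term $Ce^{-ct}$ accounts for the initial transient in the fast time.

## 5. Long Bloch waves

The following reduction is proved in appendix A.

**Lemma 1.** *Let $W$ be short-scale stable. There is $r_0>0$ such that, for $|r|\le r_0$ and $t>s$, on $\mathcal X^d$*

$$U_{rd}(t,s)=R(t)e^{(t-s)\Lambda}R^\dagger(s)+U^\flat(t,s),\qquad \|U^\flat f\|\le Ce^{-c(t-s)}\min\big(\|f\|,(t-s)^{-1/2}\|f\|_-\big).\tag{9}$$

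*The maps $R(t):\mathbb C^2\to\mathcal X^d$ and $R^\dagger(t):(\mathcal X^d,\|\cdot\|_-)\to\mathbb C^2$ are bounded and $t_0$-periodic, and $R^\dagger R=I$. The field $R(t)e^{t\Lambda}$ solves the linearised equation, and it takes values in $\mathcal X_{rd}$ for $r\ne0$. The maps $R,R^\dagger$ and the matrix $\Lambda$ are analytic in $r$, $d$ and $W$, and the constants are locally uniform in $W$. Moreover,*

$$R=S_d+O(r),\qquad R^\dagger=m+O(r),\qquad\Lambda=ir\alpha_d-r^2D_d+O(r^3),\tag{10}$$

$$R^\dagger(s)\,\mathcal N_{rd}\big(S_{d'}(s)a',S_{d''}(s)a''\big)=ir\widetilde A(s)(a',a'')+O(r^2|a'||a''|),\tag{11}$$

*where $\widetilde A$ is bounded and $t_0$-periodic, with time average $A_{d,d',d''}$.*

By (10), a non-real eigenvalue of $\alpha_d$ gives a growth rate of order $|r|$. In that case the regime is unstable on times of order $\varepsilon^{-1}$, as anticipated in Z08.

**Lemma 2.** *A short-scale stable regime is stable if and only if two conditions hold. First, the spectrum of $U_q(t_0,0)$ on $\mathcal X_q$ lies in the open unit disc whenever $\rho(q)>0$. Second, for all $d$ and small $r$,*

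$$\|e^{t\Lambda}\|\le Ce^{-cr^2t}\qquad(t\ge0).\tag{12}$$

*For a strictly hyperbolic α-effect, (12) is equivalent to $\mu_j(d):={\rm tr}(\pi_jD_d)>0$ for all $d,j$. Stable regimes with a strictly hyperbolic α-effect form an open set.*

*Proof.* Necessity follows from (4) and $e^{t\Lambda}=R^\dagger(t)U_{rd}(t,0)R(0)$.

For sufficiency, shift $q$ by a lattice vector so that $|q|=\rho(q)$. For small $q$, (9) and (12) give (4). The remaining $q$ form a compact set. On it $U_q(t_0,0)$ has spectral radius less than one on all of $\mathcal X$, and it is norm-continuous in $q$ and $W$. Near each point some power of it has norm at most $1/2$. This gives uniform exponential decay, which persists for nearby $W$. Short-scale stability persists for the same reason.

In the strictly hyperbolic case, $\Lambda/(ir)=\alpha_d+irD_d+O(r^2)$ has simple eigenvalues. Hence $\Lambda$ has eigenvalues and projections

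$$ir\lambda_j-r^2\mu_j+O(r^3),\qquad \pi_j+O(r).\tag{13}$$

The last two assertions follow. ∎

**Lemma 3.** *Let $W$ be stable.*

*(a) The matrices $\alpha_d$ are diagonalisable over the reals, $\|\pi_j\|\le C$, and $\|e^{-T\widehat D_d}\|\le Ce^{-cT}$.*

*(b) For fixed $K\ne0$, the matrix*
$$\Delta_\varepsilon(T)=e^{T\Lambda(\varepsilon k,d)/\varepsilon^2}-e^{iT\alpha(K)/\varepsilon}e^{-Tk^2\widehat D_d}$$
*tends to zero in $L^2\cap L^\infty(0,\infty)$ as $\varepsilon\to0$. In the strictly hyperbolic case, after decreasing $r_0$, we have $\|\Delta_\varepsilon(T)\|\le C\varepsilon|k|e^{-ck^2T}$ for $\varepsilon|k|\le r_0$.*

*(c) If $F$ satisfies the constraints defining $\mathcal X_q$, then, with $\rho=\rho(q)$,*

$$\|U_q(t,s)F\|\le C\big(\rho\,e^{-c\rho^2(t-s)}+(t-s)^{-1/2}e^{-c(t-s)}\big)\|F\|_{(q)}.\tag{14}$$

*Proof.* Put $t=T/|r|$ in (12) and let $r\to\pm0$. This gives $\|e^{iT\alpha_d}\|\le C$ for all real $T$. So $\alpha_d$ has real eigenvalues and no Jordan block. Each $\pi_j$ is the mean value in $T$ of $e^{iT(\alpha_d-\lambda_j)}$, and is therefore bounded by $C$.

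The matrix $Z=e^{-iT\alpha_d/r}e^{T\Lambda/r^2}$ solves

$$\partial_TZ=-e^{-iT\alpha_d/r}\big(D_d+O(r)\big)e^{iT\alpha_d/r}Z.$$

The coefficient is bounded, and its primitive converges locally uniformly to $-T\widehat D_d$. Integration by parts and Gronwall's inequality give $Z\to e^{-T\widehat D_d}$ locally uniformly. Since $\|Z\|\le Ce^{-cT}$ by (12), this proves (a) and the convergence in (b). The bound in (b) follows from (13).

For (c), assume $|q|=\rho$. If $\rho=0$ or $\rho>r_0$, combine (3) with exponential decay. Otherwise use (9), (12) and

$$|R^\dagger F|\le|m(F)|+C\rho\|F\|_-\le C\rho\|F\|_{(q)}.\qquad∎$$

## 6. Justification of the mean-field equations

We prove Theorem 1. Seek $w=\varepsilon\int e^{i\varepsilon K\cdot x}\mathsf w(K,T)\,dK$, where $\mathsf w(K,T)\in\mathcal X$. This field solves (1), (6) if

$$\mathsf w=\mathsf w^{\rm lin}+\mathcal B(\mathsf w,\mathsf w),\qquad \mathsf w^{\rm lin}=U_{\varepsilon K}(t,0)f^\varepsilon_K,\tag{15}$$

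$$\mathcal B(f,g)(K,T)=\varepsilon\int_{\mathcal K}\int_0^tU_{\varepsilon K}(t,s)\,\mathcal N_{\varepsilon K}\big(f(K',\varepsilon^2s),g(K'',\varepsilon^2s)\big)\,ds\,dK'.$$

Likewise, (7) reads $u=u^{\rm lin}+\widehat{\mathcal B}(u,u)$, with $u^{\rm lin}=e^{-Tk^2\widehat D_d}u^0$.

*Step 1: the bilinear bound.* Fix a pair $K',K''$ and put $\tilde\rho=\rho(\varepsilon K)/\varepsilon$. By (2) and (14), the contribution of this pair to $\mathcal B(f,g)$ is bounded by the convolution in slow time of $C\|f(K')\|\,\|g(K'')\|$ with

$$\tilde\rho\,e^{-c\tilde\rho^2T}+T^{-1/2}e^{-cT/\varepsilon^2}.\tag{16}$$

The first kernel has a bounded $L^2$ norm. The second has $L^1$ norm $O(\varepsilon)$. By the Young and Hölder inequalities, the $|\cdot|_\circ$ norm of the contribution is at most

$$C\big(|f(K')|_2+\varepsilon|f(K')|_\infty\big)\,|g(K'')|_\circ .$$

Integrating over pairs, and using Lemma 3(a) for $\widehat{\mathcal B}$, we get

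$$[\mathcal B(f,g)]\le C\big([f]_2+\varepsilon[f]_\infty\big)[g],\qquad[\widehat{\mathcal B}(f,g)]\le C[f]_2\,[g].\tag{17}$$

The constants do not depend on $T_*$. We have $|u^{\rm lin}(K)|_\circ\le C\phi(K)$, and $[u^{\rm lin}]_2\to0$ as $T_*\to0$. So contraction gives a local solution of (7). The difference $g$ of two solutions $u_1,u_2$ satisfies $g=\widehat{\mathcal B}(u_1+u_2,g)$, and it vanishes by (17) on successive short intervals.

*Step 2: the linear part.* Put

$$\mathsf p=S_d(t)e^{iT\alpha(K)/\varepsilon}u,\qquad \mathsf p^{\rm lin}=S_d(t)e^{iT\alpha(K)/\varepsilon}u^{\rm lin},\qquad \zeta=\mathsf w^{\rm lin}-\mathsf p^{\rm lin}.$$

By (4), $|\mathsf w^{\rm lin}(K)|_\infty\le C\phi(K)$. Using this for $t\le1$, and (14) with (6) for $t\ge1$, we also get $|\mathsf w^{\rm lin}(K)|_2\le C\phi(K)$. Hence $|\zeta(K)|_\circ\le C\phi(K)$.

For $0<\varepsilon|k|\le r_0$, (9) and (10) give

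$$\|\zeta(K,T)\|\le C\phi(K)\big(\varepsilon|k|e^{-ck^2T}+\|\Delta_\varepsilon(T)\|+e^{-ct}\big).\tag{18}$$

For $K=0$ only the last term is present. By Lemma 3(b) and dominated convergence,

$$[\zeta]_\infty\le C,\qquad[\zeta]_2\to0,\qquad\int\|\zeta(K,T)\|\,dK\le o(1)+Ce^{-ct}.\tag{19}$$

*Step 3: averaging.* We claim that the residual $\mathcal R=\mathcal B(\mathsf p,\mathsf p)-(\mathsf p-\mathsf p^{\rm lin})$ satisfies $[\mathcal R]\to0$. Since $u-u^{\rm lin}=\widehat{\mathcal B}(u,u)$, the residual is an integral over pairs $K',K''$. By step 1, each pair contributes at most $C|u(K')|_\circ|u(K'')|_\circ$, which is integrable. It therefore suffices to treat one pair.

If $K=0$, only the second kernel in (16) is present, and the contribution is $O(\varepsilon)$.

Let $0<\varepsilon|k|\le r_0$ and insert (9). The part containing $U^\flat$ is again $O(\varepsilon)$. In the other part make three replacements:

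- $R$ by $S_d$;
- $R^\dagger\mathcal N$ by $i\varepsilon k\widetilde A$, according to (11);
- $e^{(t-s)\Lambda}$ by $e^{i(T-T')\alpha(K)/\varepsilon}e^{-(T-T')k^2\widehat D_d}$, where $T'=\varepsilon^2s$.

The resulting error has a kernel bounded by $C(\varepsilon k^2e^{-ck^2T}+|k|\,\|\Delta_\varepsilon(T)\|)$. As in step 1, all errors so far are at most

$$C\big(\varepsilon+\varepsilon|k|+|k|\,|\Delta_\varepsilon|_2\big)\,|u(K')|_\circ|u(K'')|_\circ,\tag{20}$$

which tends to zero.

The matrix $\widehat D_d$ commutes with $\alpha_d$. So what remains is the bounded operator $S_de^{iT\alpha(K)/\varepsilon}$ applied to a sum, over $j,j',j''$, of the integrals

$$J=ik\int_0^Te^{-(T-T')k^2\widehat D_d}\,\pi_j\,\chi(T')\,g(T')\,dT',$$

$$\chi(T')=e^{iT'\Omega/\varepsilon}\widetilde A(T'/\varepsilon^2)-\mathbf 1_{\Omega=0}\,A_{d,d',d''},\qquad g=\pi_{j'}u(K')\otimes\pi_{j''}u(K'').$$

Let $\Psi(T)=\int_0^T\chi\,dT'$. If $\Omega=0$, then $\chi$ has period $\varepsilon^2t_0$ and zero mean, so $|\Psi|\le C\varepsilon^2$. If $0<\varepsilon|\Omega|t_0\le\pi$, the integrals of $\chi$ over successive periods form a geometric progression. Its terms are $O(\varepsilon^2)$ and its ratio is $e^{i\varepsilon\Omega t_0}$, so $|\Psi|\le C\varepsilon/|\Omega|$. Integration by parts gives

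$$|J|_\circ\le C\sup|\Psi|\,\big(|k|\,|g|_\circ+|k|^{-1}|\partial_Tg|_\circ\big).\tag{21}$$

Equation (7) shows that $|\partial_Tu(K)|_\circ<\infty$ for almost every $K$. Hence (21) tends to zero for almost every pair, and the claim follows.

*Step 4: the correction.* Substituting $\mathsf w=\mathsf p+\zeta+z$ into (15), we obtain

$$z=\mathcal R+\mathcal B(\zeta,2\mathsf p+\zeta)+2\mathcal B(\mathsf p+\zeta,z)+\mathcal B(z,z).\tag{22}$$

The first two terms tend to zero in $[\,\cdot\,]$, by step 3, (17) and (19).

The quantity $[\mathbf 1_Iu]_2$ depends continuously on the end points of an interval $I$, including the end point $\infty$. So $[0,T_*)$ splits into finitely many consecutive intervals $I_1,I_2,\dots$, independent of $\varepsilon$, on each of which it is as small as we please. The integrand of $\mathcal B$ is a pointwise product in time. By (17) and (19), we can therefore arrange that, for small $\varepsilon$,

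$$[2\mathcal B(\mathsf p+\zeta,\mathbf 1_{I_l}z)]\le\tfrac14[\mathbf 1_{I_l}z].$$

The function on the left vanishes before $I_l$. It follows that $z\mapsto2\mathcal B(\mathsf p+\zeta,z)$ has norm at most $1/2$ in the equivalent norm

$$\sum_l2^{-l}[\mathbf 1_{I_l}z].\tag{23}$$

The contraction principle now gives a solution of (22) with

$$[z]\le C\big([\mathcal R]+[\zeta]_2+\varepsilon\big)\to0.\tag{24}$$

The left-hand side of (8) is at most $\varepsilon\int\|\zeta+z\|\,dK$. So (8) follows from (19) and (24).

*Step 5: decay.* Let $T_*=\infty$ and fix $\varepsilon$. By stability, $\mathsf w^{\rm lin}(K,T)\to0$ as $T\to\infty$. The contribution of each pair to $\mathcal B(\mathsf w,\mathsf w)$ also tends to zero. Indeed, the two kernels in (16) lie in $L^2$ and $L^{3/2}$, respectively, and they are convolved with a function in $L^2\cap L^3$. Dominated convergence gives $\int\|\mathsf w(K,T)\|\,dK\to0$. ∎

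## 7. Strictly hyperbolic α-effect: independent Burgers equations

We call a countable group $\mathcal K$ *non-resonant* if $\Omega\ne0$ for all non-collinear $K',K''\in\mathcal K$ and all $j,j',j''$. Let $a^{(j)}(d)$ be a real unit eigenvector of $\alpha_d$. Define the real number $\gamma_j(d)$ by

$$\pi_jA_{d,d,d}(a^{(j)},a^{(j)})=\gamma_ja^{(j)}.$$

**Theorem 2.** *Let $W$ be stable, with a strictly hyperbolic α-effect.*

*(a) If $\mathcal K=\mathbb R^2$, the nonlinear term in (7) vanishes, and $u=u^{\rm lin}$.*

*(b) For every $M$ and almost every $(K_1,\dots,K_M)\in\mathbb R^{2M}$, the group generated by these vectors is non-resonant. For any non-resonant $\mathcal K$, put*
$$y_{d,j}(\xi,T)\,a^{(j)}=\sum_{kd\in\mathcal K}e^{ik\xi}\pi_ju(kd,T).$$
*Then (7) is equivalent to the family of independent equations*

$$\partial_Ty_{d,j}=\mu_j(d)\,\partial_\xi^2y_{d,j}+\gamma_j(d)\,\partial_\xi\big(y_{d,j}^2\big),\qquad\mu_j(d)>0.\tag{25}$$

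*(c) In cases (a) and (b), equation (7) has a solution on $[0,\infty)$ for all data (6). Hence, for all sufficiently small $\varepsilon$, the perturbation exists for all $t\ge0$, satisfies (8) uniformly in $t$, and decays.*

*(d) For almost every two-dimensional lattice $\mathcal K$, and every $\phi$ decreasing faster than any power of $|K|$, the term $o(1)$ in (8) is $O(\varepsilon)$.*

In case (b), the leading part of the perturbation is thus a sum of non-interacting plane waves:

$$\varepsilon\sum_{d,j}S_d(x,t)\,a^{(j)}(d)\;y_{d,j}\big(\varepsilon(d\cdot x+\lambda_j(d)\,t),\ \varepsilon^2t\big).$$

*Proof.* Let $\omega_+(K)>\omega_-(K)$ be the eigenvalues of $\alpha(K)$. They are real-analytic on $\mathbb R^2\setminus\{0\}$ and positively homogeneous of degree one. Since $\alpha$ is odd,

$$\omega_\pm(-K)=-\omega_\mp(K).\tag{26}$$

Consider the product over the eight choices of branches,

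$$P(K',K'')=\prod_{j,j',j''}\big(|K'|^2|K''|^2|K|^2\,\Omega\big).$$

It is symmetric in each pair of eigenvalues, and the entries of $|K|^2\alpha(K)$ are cubic forms. So $P$ is a homogeneous polynomial of degree 56.

Suppose that $P\equiv0$. Then one of the analytic factors $\Omega$ vanishes on an open set. Differentiating it once in $K'$ and once in $K''$, we find that the Hessian of $\omega_+$ or $\omega_-$ vanishes on an open set. By analyticity and homogeneity, that branch is linear on $\mathbb R^2\setminus\{0\}$, and hence odd. Now (26) gives $\omega_+=\omega_-$, a contradiction.

Thus resonant pairs form a null set in $\mathbb R^4$, which proves (a).

For linearly independent $n',n''\in\mathbb Z^M$, the map

$$(K_1,\dots,K_M)\mapsto\Big(\sum n'_lK_l,\ \sum n''_lK_l\Big)$$

is a linear surjection onto $\mathbb R^4$. So the preimage of $\{P=0\}$ is null. Non-collinear vectors of the group arise only from independent $n',n''$, and there are countably many such pairs. This proves the first assertion of (b).

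For a collinear triad, $\Omega=\lambda_{j'}k'+\lambda_{j''}k''-\lambda_j(k'+k'')$. If $j=j'=j''$, it vanishes. Otherwise exactly two of the three indices coincide, and

$$|\Omega|=|\lambda_1-\lambda_2|\times\big(\text{one of }|k'|,|k''|,|k|\big)\ne0.\tag{27}$$

So only waves of the same direction and the same branch interact. Since $\widehat D_d=\sum\mu_j\pi_j$, this gives (25). Positivity of $\mu_j$ follows from Lemma 2.

For (c), case (a) is immediate. In case (b), consider the data on a single line. By (17), there is a threshold independent of the line with the following property. If $\sum_k(1+|k|^{-1})|u^0(kd)|$ is below it, the solution on that line is global, and its norm is at most $C$ times this sum. Since $\phi\in L^1$, only finitely many lines exceed the threshold. For these, appendix B gives global solutions of finite norm. Summing over lines yields $[u]<\infty$ with $T_*=\infty$, and Theorem 1 applies.

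Part (d) is proved in appendix C. ∎

## 8. An open set of stable regimes with a significant α-effect

**Theorem 3.** *Let $\nu,\eta,\kappa,L>0$, the real numbers $\tau,\beta,\delta$ and the lattice $\Gamma_h$ be arbitrary. There is a non-empty open set $\mathcal U$ of regimes, containing smooth steady ones, with the following properties.*

*(a) Every regime in $\mathcal U$ is stable and has a strictly hyperbolic α-effect. Moreover, $\gamma_j(d)\ne0$ except for finitely many $d$.*

*(b) Any given countable group $\mathcal K$ is non-resonant for a dense $G_\delta$ subset of $\mathcal U$.*

Part (b) covers boxes of $N\times N$ cells, for which $\mathcal K=\Gamma_h$ and $\varepsilon=1/N$.

*Proof.* Choose horizontal axes so that $le_2\in\Gamma_h$ for some $l>0$. Put $V_0=\nu le_2$.

*The reference state.* We use a background temperature profile in the manner of Doering and Constantin (1996). Let $g\ge0$ be smooth, with unit integral and support in $(0,\ell)$, where $\ell<L$. Put

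$$\Theta_0(x_3)=(\beta+\delta)\Big(x_3-L\int_0^{x_3}g\Big),\qquad W_0=(V_0,0,\Theta_0).$$

In the $L^2$ energy balance for the linearisation about $W_0$, the only production term is

$$(\beta+\delta)L\,{\rm Re}\int g\,v_3\theta^*\,dx.$$

Since $v_3=\theta=0$ at $x_3=0$, it is at most $|\beta+\delta|L\ell\,\|\partial_3v_3\|_{L^2}\|\partial_3\theta\|_{L^2}$. Choose $\ell$ so that $|\beta+\delta|L\ell\le\sqrt{\nu\kappa}$. Then production is at most half of the dissipation. So energy decays exponentially on $\mathcal X_q$ for $\rho(q)>0$, and on $\mathcal X_0$.

By (3), $U_q(t_0,0)$ is compact. Its non-zero spectrum therefore consists of eigenvalues, and these lie in the open unit disc. The fields $(a_1d^\perp,a_2d^\perp,0)$ span an invariant subspace, on which

$$\Lambda=-ir(V_0\cdot d)I-r^2\,{\rm diag}(\nu,\eta).\tag{28}$$

Let $\mathcal O$ be a ball of short-scale stable regimes centred at $W_0$.

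*A family of shear flows.* Take $n\in\Gamma_h$ with $V_0\cdot n\ne0$, put $n^\perp=e_3\times n/|n|$, and take a horizontal vector $b$. For small $\sigma>0$, consider

$$V=V_0+\sigma n^\perp\cos(n\cdot x),\qquad H=\sigma^2b,\qquad\Theta=\Theta_0.\tag{29}$$

The auxiliary problem of type I is solved by

$$S_da=\big(a_1d^\perp+n^\perp{\rm Re}\,\hat ve^{in\cdot x},\ a_2d^\perp+n^\perp{\rm Re}\,\hat he^{in\cdot x},\ 0\big)\qquad(a\in\mathbb R^2).$$

For such fields the Coriolis force is a gradient and there is no buoyancy. The amplitudes satisfy

$$(\nu|n|^2+iV_0\cdot n)\hat v-i\sigma^2(b\cdot n)\hat h=-i\sigma a_1\,d^\perp\!\cdot n,$$

$$(\eta|n|^2+iV_0\cdot n)\hat h-i\sigma^2(b\cdot n)\hat v=i\sigma a_2\,d^\perp\!\cdot n.$$

The fluctuating parts contribute $-\sigma(d\cdot n^\perp)(d^\perp\!\cdot n^\perp)\,{\rm Re}\,\hat v$ to the first component of $2\Phi_d(W,S_da)$. They contribute nothing to the second. Therefore

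$$\alpha(K)=-(V_0\cdot K)I+\sigma^2\begin{pmatrix}\Upsilon(K)&b\cdot K\\ b\cdot K&0\end{pmatrix}+O(\sigma^4|K|),\tag{30}$$

$$\Upsilon(K)=-C_n|K|\sin^2\vartheta\cos\vartheta,\qquad C_n=\frac{|n|\,V_0\cdot n}{\nu^2|n|^4+(V_0\cdot n)^2}\ne0,$$

where $\vartheta$ is the angle between $n$ and $K$.

*Proof of (a).* Take $n=le_2$ and $b=(1,1)$. For $K=d$, the symmetric matrix in (30) has discriminant

$$\frac{d_1^4d_2^2}{4\nu^2l^2}+4(d_1+d_2)^2,$$

which is positive on the whole unit circle. So for small $\sigma$ the α-effect is strictly hyperbolic. Also, $\alpha_d$ is diagonalised by a real matrix within $O(\sigma^2)$ of an orthogonal one.

By (28) and the analyticity in Lemma 1,

$$\Lambda=ir\alpha_d-r^2\big({\rm diag}(\nu,\eta)+O(\sigma)\big)$$

uniformly for $|r|\le r_0$, where $r_0$ does not depend on $\sigma$. In the eigenbasis of $\alpha_d$ the first term is skew-Hermitian. The Hermitian part of $\Lambda$ is then at most $-\tfrac12r^2\min(\nu,\eta)$, which gives (12). With (9), this gives (4) for $\rho(q)\le r_0$. Exponential decay for $\rho(q)\ge r_0$ persists from $W_0$, as in the proof of Lemma 2. So the regime is stable.

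For $d=(1,-1)/\sqrt2$ the matrix in (30) is diagonal, and one eigenvector of $\alpha_d$ is $(1,0)+O(\sigma^2)$. We have $A_{d,d,d}=O(\sigma^2)$, because $d\cdot d^\perp=0$ removes the contribution of the mean fields. So we may compute $\gamma$ with $a=(1,0)$, up to an error $O(\sigma^4)$.

Write the fluctuating flows as multiples of $n^\perp$. Up to $O(\sigma^3)$, their amplitudes in $S_da$ and in $Q$ are

$$\hat v=-\frac{(1+i)d_1}{2\nu l}\,\sigma,\qquad\hat Q=-\frac{(1+i)d_1}{2\nu l}\,\hat v=\frac{i\,d_1^2}{2\nu^2l^2}\,\sigma,$$

and $\hat h=O(\sigma^3)$. Hence

$$\gamma=d_1d_2\big(\tfrac12|\hat v|^2+\sigma\,{\rm Re}\,\hat Q\big)+O(\sigma^4)=-\frac{\sigma^2}{16\nu^2l^2}+O(\sigma^4)\ne0.$$

Fix a small $\sigma$. By Lemma 2, stability and strict hyperbolicity persist in a neighbourhood $\mathcal U\subset\mathcal O$ of this regime. So does the inequality $\gamma\ne0$ at this $d$.

Let $\pi_+$ be the projection belonging to the larger eigenvalue. The tensor $\pi_+A_{d,d,d}(\pi_+\cdot,\pi_+\cdot)$ is analytic on the unit circle. By (26), its values at $d$ and $-d$ describe the two branches on a line. It is not identically zero, so it has finitely many zeros.

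*Proof of (b).* Fix non-collinear $K',K''$. The number $P(K',K'')$ is a polynomial in the entries of the α-effect matrices, so it is an analytic function of $W\in\mathcal O$. If this function is not identically zero, its zero set is closed and nowhere dense. Then (b) follows from Baire's theorem.

To find a regime with $P\ne0$, use (29) with a large $b$ that is not orthogonal to $K'$, $K''$ or $K$. The scalar term in (30) cancels in $\Omega$. As $|b|\to\infty$ in a fixed direction, the eigenvalues of the symmetric matrix in (30) are

$$\pm b\cdot K+\tfrac12\Upsilon(K)+O(1/|b|).$$

The six combinations $\Omega$ with unequal signs are of order $|b|$. The other two tend to $\tfrac12\big(\Upsilon(K')+\Upsilon(K'')-\Upsilon(K)\big)$.

Identify the plane with $\mathbb C$, and use $4\sin^2\vartheta\cos\vartheta=\cos\vartheta-\cos3\vartheta$. The first harmonic gives a linear function of $K$ and cancels. The third gives

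$$\Upsilon(K')+\Upsilon(K'')-\Upsilon(K)=\frac{C_n}4\,{\rm Re}\left(\frac{(n^*)^3}{|n|^3}\,\frac{(K'K''^*-K''K'^*)^2}{K'^*K''^*K^*}\right).$$

The last fraction is non-zero because $K'$ and $K''$ are not collinear. Lattice directions are dense, so some admissible $n$ makes the real part non-zero. Choose this $n$, then a large $b$, and then a small $\sigma$. The regime (29) lies in $\mathcal O$ and has $P(K',K'')\ne0$. ∎

## 9. Concluding remarks

In a layer, solenoidality leaves two mean amplitudes per wave vector, so the α-effect is a real $2\times2$ matrix. Having distinct real eigenvalues is an open condition on such a matrix. When it holds in every direction, the α-effect suppresses almost all nonlinear interactions between mean fields. The surviving ones are integrable. This is why no energy balance is needed to exclude collapse.

The stability in Theorem 2 is not a small-data result. The scale-invariant size $\int|u^0|\,|K|^{-1}dK$ of the mean fields is arbitrary, although the admissible range of $\varepsilon$ depends on the data.

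Our hypotheses are in two respects narrower than those of the formal theory in Z08: the regime must be periodic, and it must be linearly stable. In particular, we do not treat the additional neutral mode at a pitchfork bifurcation. For resonant groups, or when the wave speeds coincide in some direction, Theorem 1 holds for as long as the solution of (7) exists. We have not determined whether resonant triads can make that time finite.

## Appendix A. Proof of Lemma 1

Identify $\mathcal X^d$ with $\mathbb C^2\oplus\mathcal Z$. The difference $\mathcal L_{rd}-\mathcal L_0$ is bounded from $\|\cdot\|$ to $\|\cdot\|_-$ and is analytic in $r$ and $d$. For the harmonics $n\ne0$ this is clear from the symbols, and for $n=0$ it follows from (5). The same holds for the dependence on $W$. By (3), the Duhamel series converges. So $U(t,s)=U_{rd}(t,s)$ is analytic in these parameters, both on $\mathcal X^d$ and, for $t>s$, as a map from $\|\cdot\|_-$ to $\|\cdot\|$.

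Let $\mathcal M=U(t_0,0)$. At $r=0$ the mean $m$ is conserved and $\mathcal M$ has spectral radius less than one on $\mathcal Z$. So $1$ is a double semisimple eigenvalue, with projection $S_d(0)m$. For small $r$, the Riesz projection $\Pi$ of the nearby spectrum is analytic (Kato, 1976). The Cauchy integral over a fixed circle of radius less than one shows that $\mathcal M^N(I-\Pi)$ decays exponentially in $N$, uniformly in the parameters. Define

$$R(0)=\Pi S_d(0),\qquad R^\dagger(0)=(m\Pi S_d(0))^{-1}m\Pi,\qquad\Lambda=t_0^{-1}\log\big(R^\dagger(0)\mathcal MR(0)\big),$$

$$R(t)=U(t,0)R(0)e^{-t\Lambda},\qquad R^\dagger(s)=e^{(s-Nt_0)\Lambda}R^\dagger(0)U(Nt_0,s)\quad(Nt_0>s).$$

The last expression does not depend on $N$. Both maps are periodic, $R^\dagger R=I$, and

$$U(t,s)R(s)=R(t)e^{(t-s)\Lambda},\qquad R^\dagger(t)U(t,s)=e^{(t-s)\Lambda}R^\dagger(s).\tag{A1}$$

The bound on $U^\flat=U(t,s)(I-R(s)R^\dagger(s))$ follows from (A1), (3) and the decay of $\mathcal M^N(I-\Pi)$.

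The gradient parts of $v$ and $h$ decay at a rate independent of $r$, whereas $\Lambda=O(r)$. Since $R$ is periodic, it has no gradient part.

At $r=0$ we have $R=S_d$, $R^\dagger=m$ and $\Lambda=0$. A change of basis in $\mathbb C^2$ of the form $I+O(r)$ ensures that $\overline{mR}=I$. Apply $m$ to $\partial_tR+R\Lambda=\mathcal L_{rd}R$, use (5), and average in time:

$$\Lambda=-r^2\,{\rm diag}(\nu,\eta)+2ir\,\overline{\Phi_d(W,R)}.$$

So $\Lambda=ir\alpha_d+O(r^2)$. The coefficient of $ir$ in $R$ then solves the problem of type II, and equals $G_d$. Substituting it back gives (10).

Write $R^\dagger=m+irY+O(r^2)$. Since $\mathcal N_0$ has zero mean, (5) gives (11) with

$$\widetilde A(s)(a',a'')=\Phi_d(S_{d'}a',S_{d''}a'')+Y(s)F(s),\qquad F=\mathcal N_0(S_{d'}a',S_{d''}a'').$$

Apply the second identity in (A1) to the zero-mean field $F(s)$ and collect the terms of first order in $r$:

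$$Y(s)F(s)=2\int_s^t\Phi_d\big(W(t'),U_0(t',s)F(s)\big)\,dt'+Y(t)U_0(t,s)F(s).$$

The last term vanishes as $t\to\infty$. Now average over $s$, use periodicity, and note that $Q(t)=\int_{-\infty}^tU_0(t,s)F(s)\,ds$. This gives $\overline{YF}=2\,\overline{\Phi_d(W,Q)}$. Hence the time average of $\widetilde A$ is $A_{d,d',d''}$. ∎

## Appendix B. Global solutions of the Burgers equations

Fix $d$ and $j$, and let $\Sigma=\{k:kd\in\mathcal K\}$. If $\gamma=0$, then (25) is the heat equation. Otherwise we use the Cole–Hopf substitution (Hopf, 1950):

$$y=\frac\mu\gamma\,\frac{\partial_\xi\psi}\psi,\qquad\partial_T\psi=\mu\,\partial^2_\xi\psi,\qquad\psi^0=\exp\Big(\frac\gamma\mu\,\partial_\xi^{-1}y^0\Big).$$

By (6), the real functions $y^0$ and $\partial_\xi^{-1}y^0$ have absolutely convergent Fourier series over $\Sigma$. So do $\psi^0$ and $\partial_\xi\psi^0$, and $\inf\psi^0>0$.

Let $\mathfrak A$ be the Banach algebra of series $\sum_{k\in\Sigma}c_k(T)e^{ik\xi}$ with $c_k\in C[0,\infty]$, under the norm $\sum\max|c_k|$. Then $\psi\in\mathfrak A$.

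A character of $\mathfrak A$ acts on $C[0,\infty]$ as evaluation at some $T$. On the exponentials it acts as a unitary character of $\Sigma$. By Kronecker's theorem, the latter is a pointwise limit of characters $k\mapsto e^{ik\xi}$. By the maximum principle, the value of the character on $\psi$ is therefore at least $\inf\psi^0$. Gelfand's theorem gives $1/\psi\in\mathfrak A$.

The coefficients of $\partial_\xi\psi$ are $ik\psi_k^0e^{-\mu k^2T}$. Their $|\cdot|_\circ$ norms are at most $C(1+|k|)|\psi^0_k|$, which is summable. Multiplication by an element of $\mathfrak A$ preserves this property. So $y$ has finite norm on $[0,\infty)$. ∎

## Appendix C. Small divisors and the error bound

We use the inequality of Brudnyi and Ganzburg (1973). For a real polynomial $p$ of degree at most $N$ on a convex body $\mathcal V\subset\mathbb R^M$, and a measurable set $E\subset\mathcal V$ of positive measure,

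$$\sup_{\mathcal V}|p|\le(4M|\mathcal V|/|E|)^N\sup_E|p|.$$

Let the lattice $\mathcal K$ be generated by the columns of a matrix $\Xi$. A non-collinear pair has the form $(K',K'')=\Xi B$, where $B$ is an integer matrix with $\det B\ne0$. In particular, $\|B^{-1}\|\le\|B\|$.

Fix a ball of matrices $\Xi$ centred at zero. Since $P\not\equiv0$ is homogeneous, the supremum of $|P(\Xi B)|$ over this ball is at least $c\|B\|^{-56}$. So the part of the ball where $|P(\Xi B)|\le\|B\|^{-336}$ has measure at most $C\|B\|^{-5}$. This is summable over $B\in\mathbb Z^4\setminus\{0\}$.

By the Borel–Cantelli lemma, for almost every $\Xi$ we have $|P(\Xi B)|\ge c\|B\|^{-336}$ for all such $B$. The factors of $P$ grow at most polynomially. Together with (27), this shows that, for a fixed $N_0$, every triad of non-zero lattice vectors satisfies

$$\Omega=0\qquad\text{or}\qquad|\Omega|\ge c\,(|K'|+|K''|)^{-N_0}.\tag{C1}$$

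Next, let $\phi$ decrease rapidly. The bounded weight $\varpi=\min(1+|K|,M)^N$ satisfies $\varpi(K)\le2^N(\varpi(K')+\varpi(K''))$. The Duhamel form of (7) therefore bounds $\varpi|u|$ by $\varpi|u^{\rm lin}|$ plus a term linear in $\varpi|u|$. That term has the same kernel bound as $\widehat{\mathcal B}(u,\cdot)$, up to a constant depending on $N$. Using a norm of the form (23), we obtain

$$[\varpi u]\le C_N[\varpi u^{\rm lin}],$$

with $C_N$ independent of $M$. Let $M\to\infty$. Then $|u(K)|_\circ$ decreases faster than any power of $|K|$, and by (7) so does $|\partial_Tu(K)|_\circ$.

Now return to section 6, noting that $|k|\ge c$ for non-zero $K\in\mathcal K$. Let $c_0$ be a small constant. If $\varepsilon(|K'|+|K''|)\le c_0$, then (20), (21), (C1) and Lemma 3(b) bound the contribution of the pair to $[\mathcal R]$ by

$$C\varepsilon\,(|K'|+|K''|)^{N_0+1}\prod_{\tilde K=K',K''}\big(|u(\tilde K)|_\circ+|\partial_Tu(\tilde K)|_\circ\big).$$

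For all other pairs the same bound follows from step 1, since then $1\le\varepsilon(|K'|+|K''|)/c_0$. Summation gives $[\mathcal R]=O(\varepsilon)$.

In the same way, use (18) and Lemma 3(b) for $\varepsilon|k|\le r_0$, and $|\zeta(K)|_\circ\le C\phi(K)$ otherwise. This gives $[\zeta]_2=O(\varepsilon)$, and replaces $o(1)$ in (19) by $O(\varepsilon)$. By (24), $[z]=O(\varepsilon)$, which proves Theorem 2(d). ∎
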